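\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\csm}{c_{\mathrm{SM}}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hilb}{Hilb}

\title{Chern classes of nonfree hypersurface arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a free hypersurface arrangement, the Chern class of the sheaf of logarithmic derivations agrees with the Chern-Schwartz-MacPherson class of the complement. We find all values taken by the ratio of these two classes on arbitrary projective hyperplane arrangements. It follows that their equality does not imply freeness on any nonsingular projective variety of dimension at least four. In $\Pbb^n$, $n\ge 5$, the intersection lattice does not decide whether the equality holds.
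\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $D$ be a reduced divisor in a nonsingular complex projective variety $V$, and let $\Der_V(D)$ be its sheaf of logarithmic derivations. Following Aluffi, call $D$ a \emph{hypersurface arrangement} if it has nonsingular components and its analytic germs are germs of hyperplane arrangements. It is \emph{free} if $\Der_V(D)$ is locally free. Aluffi \cite{Al2} proved that free hypersurface arrangements satisfy
\begin{equation}\tag{$*$}\label{star}
c(\Der_V(D))\cap[V]=\csm(\one_{V\smallsetminus D}),
\end{equation}
where $\csm$ denotes the Chern-Schwartz-MacPherson class \cite{Mac}.

Both sides of \eqref{star} are defined for every $D$, and both have leading term $[V]$. So there is a unique class $\rho(D)\in A^*V$, which we call the \emph{defect}, such that
\[
c(\Der_V(D))\cap[V]=\rho(D)\cap\csm(\one_{V\smallsetminus D}).
\]
Our first result determines the defects of hyperplane arrangements completely.

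\begin{theorem}\label{main}
Let $n\ge 4$. The defects of hyperplane arrangements in $\Pbb^n$ are exactly the classes
\[
1+a_3h^3+a_4h^4+\dots+a_nh^n,\qquad a_i\in\Zbb,\quad a_3\ge 0,
\]
where $h$ is the hyperplane class. Moreover, if $h$ is a very ample class on any nonsingular projective variety $V$ of dimension $n$, then each of these classes is the defect of a nonfree hypersurface arrangement in $V$. In particular, $V$ contains a nonfree hypersurface arrangement satisfying \eqref{star}.
\end{theorem}

The second result describes how much information \eqref{star} carries. An arrangement is \emph{free in codimension $k$} if its localizations at all flats of codimension at most $k$ are free. A \emph{transversal enlargement} of a hyperplane arrangement $A\subseteq\Pbb^n$ is a hyperplane arrangement $A\cup B$ such that all flats of $B$ are transversal to all flats of $A$. It coincides with $A$ near a general point of each flat of $A$.

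\begin{theorem}\label{second}\
\begin{enumerate}
\item Let $n\ge 4$. A hyperplane arrangement in $\Pbb^n$ has a transversal enlargement satisfying \eqref{star} if and only if it is free in codimension $3$.
\item Let $n\ge 5$. There is a family of hyperplane arrangements in $\Pbb^n$, with constant intersection lattice and a nonsingular connected base, in which some members satisfy \eqref{star} and others do not.
\end{enumerate}
\end{theorem}

For hyperplane arrangements, \eqref{star} originates in a theorem of Musta\c{t}\u{a} and Schenck \cite{MS}, interpreted in \cite{Al1}. The problem of finding the divisors for which it holds is Question~1.1 of \cite{Li2}. Liao solved it on surfaces, where the condition is quasi-homogeneity of the singularities \cite{Li1}, and he proved \eqref{star} for free divisors whose Jacobian ideal is of linear type \cite{Li3}. The work closest to ours is by Denham and Schulze \cite{DS} and Pham \cite{Ph}. They compute the correction to \eqref{star} for hyperplane arrangements with finitely many nonfree points, under a tameness hypothesis which is automatic in $\Pbb^3$. In $\Pbb^3$ the correction is a sum of positive local terms, so that \eqref{star} \emph{characterizes} local freeness. By Theorem~\ref{main}, this characterization fails in every higher dimension, and the sign of $a_3$ is the only restriction on the coefficients $a_i$.

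The result in $\Pbb^3$ also recasts Terao's conjecture for complex line arrangements. That conjecture is equivalent to the assertion that, in $\Pbb^3$, the validity of \eqref{star} depends only on the intersection lattice. Theorem~\ref{second} disproves the same assertion in $\Pbb^n$ for all $n\ge5$. We do not decide it for $n=3$ or $n=4$, and we do not settle Terao's conjecture: all members of our family are nonfree. For the present state of the conjecture and its variants, see \cite{AAS,AS,Ts}.

In \S\ref{setup} we attach a power series to each central arrangement, and reduce Theorem~\ref{main} and the first part of Theorem~\ref{second} to a statement about these series (Claim~\ref{mainclaim}). We prove it in \S\ref{proof}, by combining a sequence of examples with positive defect and a sequence with increasingly negative defect. In \S\ref{further} we give an explicit example, construct the family of Theorem~\ref{second}, and show that every isolated hypersurface singularity in at least four variables occurs on a divisor satisfying \eqref{star}.

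\section{Set-up}\label{setup}

\subsection{}\label{series}
The ground field is $\Cbb$, and \cite{OT} is our reference for arrangements. Let $\cA$ be a central arrangement in $\Cbb^\ell$, and let $S$ be the coordinate ring of $\Cbb^\ell$. For a flat $X$, write $r(X)$ for its codimension, $\mu(X)$ for the value of the M\"obius function, and $\cA_X$ for the set of hyperplanes containing $X$. The characteristic polynomial is $\chi_\cA(y)=\sum_X\mu(X)y^{\dim X}$.

We grade the module $D(\cA)$ of logarithmic derivations so that the Euler derivation has degree $0$. Thus a derivation with coefficients of degree $d$ has degree $d-1$. Exponents of free arrangements keep their usual meaning, as degrees of coefficients. Write
\[
K_\cA(q)=(1-q)^\ell\,\Hilb(D(\cA),q)=\sum_jb_jq^j,
\]
and define three elements of $1+t\Zbb[[t]]$:
\[
c_\cA(t)=\prod_j(1-jt)^{b_j},\qquad
s_\cA(t)=t^\ell\chi_\cA(1+1/t),\qquad
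\rho_\cA(t)=\frac{c_\cA(t)}{s_\cA(t)}.
\]
We will use the following properties.
\begin{itemize}
\item If $\cA$ is nonempty, then $\chi_\cA(1)=0$, so $s_\cA$ is a polynomial of degree less than $\ell$.
\item If $\cA$ is free with exponents $d_1,\dots,d_\ell$, then $\rho_\cA=1$. Indeed, $c_\cA=\prod_i(1-(d_i-1)t)$, and this equals $s_\cA$ by Terao's factorization theorem.
\item For a product of arrangements, $\rho_{\cA\times\cB}=\rho_\cA\,\rho_\cB$, since $K$ is additive and $\chi$ is multiplicative. In particular, empty factors do not affect $\rho_\cA$.
\end{itemize}

\subsection{}
The series $\rho_\cA$ computes the defects of all transversal sections of $\cA$.

\begin{lemma}\label{section}
Let $\cA$ be a central arrangement in $\Cbb^\ell$, and let $A\subseteq\Pbb^{\ell-1}$ be the corresponding divisor. Let $V\subseteq\Pbb^{\ell-1}$ be a nonsingular closed subvariety, transversal to $\Pbb(X)$ for every flat $X$. Then $D=A\cap V$ is a hypersurface arrangement, and $\rho(D)=\rho_\cA(h)$.
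\end{lemma}

\begin{proof}
Put $\Pbb=\Pbb^{\ell-1}$. Let $p\in V$, and let $X$ be the smallest flat with $p\in\Pbb(X)$. Affine equations of $\Pbb(X)$ define a smooth map $\pi$ from a neighborhood of $p$ to $\Cbb^{r(X)}$, and near $p$ we have $A=\pi^{-1}(A_0)$ for a central arrangement $A_0$. By transversality, $\pi|_V$ is smooth at $p$ as well. Hence $D$ is a hypersurface arrangement.

Let $JD$ be the singularity subscheme of $D$, defined locally by an equation of $D$ and its partial derivatives. There is an exact sequence
\begin{equation}\label{basic}
0\to\Der_V(D)\to\Der_V\to\cO_D(D)\to\cO_{JD}(D)\to0,
\end{equation}
and similarly for $A$. Locally, $\cO_A$ and $\cO_{JA}$ are pulled back by $\pi$ from $\cO_{A_0}$ and $\cO_{JA_0}$. Since $\pi$ and $\pi|_V$ are both smooth, these sheaves restrict to $\cO_D$ and $\cO_{JD}$, and have no higher $\Tor$ with $\cO_V$. Therefore $c(\Der_V(D))/c(TV)$ is the restriction of $c(\Der_\Pbb(A))/c(T\Pbb)$.

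The sheaf associated with $D(\cA)$ is an extension of $\Der_\Pbb(A)$ by $\cO_\Pbb$. A graded free resolution shows that its Chern class is $c_\cA(h)$. Thus
\[
c(\Der_V(D))=c(TV)\,\frac{c_\cA(h)}{(1+h)^\ell}.
\]
On the other hand, $\one_{V\smallsetminus D}=\sum_X\mu(X)\one_{V\cap\Pbb(X)}$. Each $V\cap\Pbb(X)$ is a nonsingular, possibly empty, complete intersection of $r(X)$ hyperplane sections. Additivity and normalization of $\csm$ give
\begin{align*}
\csm(\one_{V\smallsetminus D})
&=c(TV)\sum_X\mu(X)\Bigl(\frac h{1+h}\Bigr)^{r(X)}\cap[V]\\
&=c(TV)\,\frac{s_\cA(h)}{(1+h)^\ell}\cap[V].\qedhere
\end{align*}
\end{proof}

For a product of two arrangements, the lemma says that defects multiply under transversal unions. This is an instance of the product formulas for splayed divisors studied by Aluffi and Faber \cite{AF}.

\subsection{}
The first nontrivial term of $\rho_\cA$ is a sum of local contributions. To see this, let $L\colon\Zbb[q,q^{-1}]\to t\Qbb[[t]]$ be the additive map with $L(q^j)=\log(1-jt)$, so that $\log c_\cA=L(K_\cA)$. Taking $r$-th finite differences of the powers of $j$ gives, for $r\ge1$,
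\begin{equation}\label{diff}
L\bigl(q^j(1-q)^r\bigr)=(-1)^{r-1}(r-1)!\,t^r+O(t^{r+1}).
\end{equation}

\begin{lemma}\label{local}
If $\cA$ is free in codimension $r-1$, then
\[
\rho_\cA=1+\Bigl(\sum_{r(X)=r}\delta_X\Bigr)t^r+O(t^{r+1}),
\]
where $\delta_X$ is the coefficient of $t^r$ in $\rho_{\cA_X}$.
\end{lemma}

\begin{proof}
By M\"obius inversion there are unique series $\lambda_X$ such that $\log\rho_{\cA_Y}=\sum_{X\supseteq Y}\lambda_X$ for all flats $Y$. We show that $t^{r(X)}$ divides $\lambda_X$, treating the contributions of $\log c$ and $\log s$ separately.

A theorem of Solomon and Terao (\cite{ST}; \cite[Theorem~4.128]{OT}) states that
\[
\sum_{Y\supseteq X}\mu(Y,X)\,\Hilb(D(\cA_Y),q)
\]
has a pole of order at most $\dim X$ at $q=1$. So $(1-q)^{r(X)}$ divides $\sum_{Y\supseteq X}\mu(Y,X)K_{\cA_Y}$, and \eqref{diff} gives the assertion for $\log c$.

Next, with $u=t/(1+t)$ we have
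\[
\log s_{\cA_Y}=\ell\log(1+t)+\log\Bigl(1+\sum_{\Cbb^\ell\ne X\supseteq Y}\mu(X)u^{r(X)}\Bigr).
\]
Expand the last logarithm as a sum over tuples $(X_1,\dots,X_k)$ of flats containing $Y$, and group the tuples by their intersection $X$. The sum of the terms in the group of $X$ is independent of $Y\subseteq X$. It is divisible by $u^{r(X)}$, because $\sum r(X_i)\ge r(X)$. This gives the assertion for $\log s$.

If $r(X)<r$, then $\cA_Y$ is free for all $Y\supseteq X$, so $\lambda_X=0$. It follows that $\lambda_X=\log\rho_{\cA_X}$ when $r(X)=r$. Summing over all flats proves the lemma.
\end{proof}

The next statement is essentially due to Denham and Schulze \cite{DS}.

\begin{lemma}\label{three}
For every $\cA$ we have $\rho_\cA=1+a_3t^3+O(t^4)$ with $a_3\ge0$. Moreover, $a_3=0$ if and only if $\cA$ is free in codimension $3$.
\end{lemma}

\begin{proof}
Every arrangement is free in codimension $2$. By Lemma~\ref{local} we may therefore assume that $\cA$ is an essential arrangement in $\Cbb^3$. Since $s_\cA$ has degree at most $2$, the number $a_3$ is the coefficient of $t^3$ in $c_\cA$. Write $D(\cA)=S\oplus D_0$, where the first summand is generated by the Euler derivation. After adjoining one variable, $D_0$ defines a reflexive sheaf of rank $2$ on $\Pbb^3$ whose third Chern class is $a_3$. For such a sheaf $c_3\ge0$, with equality exactly when it is locally free \cite[Proposition~2.6]{Ha}. Here this happens exactly when $D_0$ is free.
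\end{proof}

\subsection{}
The remaining ingredient is an existence statement.

\begin{claim}\label{mainclaim}
Let $\gamma\in1+t^4\Zbb[[t]]$ and $n\ge4$. There is a central arrangement $\cB$, not free in codimension $4$, such that $\rho_\cB\equiv\gamma\pmod{t^{n+1}}$.
\end{claim}

Let us deduce Theorem~\ref{main}. By Lemmas~\ref{section} and~\ref{three}, the defect of any hyperplane arrangement has the stated form. Conversely, let $\beta=1+a_3t^3+\dots+a_nt^n$ with $a_3\ge0$. Lemma~\ref{positive} below provides an arrangement $\cP_3$ with $\rho_{\cP_3}=1+t^3+O(t^4)$. Apply the claim to $\gamma=\beta\rho_{\cP_3}^{-a_3}$, and let $\cA$ be the product of $\cB$ with $a_3$ copies of $\cP_3$. Then $\rho_\cA\equiv\beta\pmod{t^{n+1}}$.

After adding an empty factor to $\cA$, we may embed $V$ in the projective space of $\cA$ with hyperplane class $h$. By Kleiman's transversality theorem, a general translate of $V$ is transversal to all flats. Lemma~\ref{section} then gives a hypersurface arrangement $D$ with defect $\beta(h)$. Let $X$ be a flat of codimension at most $4$ with $\cA_X$ nonfree. Since $n\ge4$, the variety $V$ meets $\Pbb(X)$. By transversality, a general point of the intersection lies on no smaller flat, and $D$ is not free at that point.

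Now consider Theorem~\ref{second}(1). If $A\cup B$ satisfies \eqref{star}, then it is free in codimension $3$ by Lemma~\ref{three}. The same holds for $A$, since its localizations are among those of $A\cup B$.

Conversely, suppose that $A$ is free in codimension $3$, and let $\cA$ be the corresponding arrangement in $\Cbb^{n+1}$. Apply the claim to $\gamma=\rho_\cA^{-1}$, obtaining $\cB$ in some $\Cbb^\ell$. The graphs of linear maps $\Cbb^{n+1}\to\Cbb^\ell$ form an open subset of a Grassmannian. A general graph therefore defines a $\Pbb^n$ transversal to all projective flats of $\cA\times\cB$. The arrangement induced on it is a transversal enlargement of $A$, and its defect is $\rho_\cA(h)\rho_\cB(h)=1$.

\section{Proof of Theorem~\ref{main}}\label{proof}

\subsection{}
Claim~\ref{mainclaim} rests on two constructions. The first changes a chosen coefficient by $1$ without affecting the lower ones.

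\begin{lemma}\label{positive}
For each $m\ge3$ there is a central arrangement $\cP_m$ of $(m-1)^2$ hyperplanes in $\Cbb^m$ such that $\rho_{\cP_m}=1+t^m+O(t^{m+1})$.
\end{lemma}

Products only give nonnegative powers of these series. The second construction compensates for this in all degrees at once.

\begin{lemma}\label{negative}
There are positive integers $w_4,w_5,\dots$ and, for each $N\ge1$, a central arrangement $\cW_N$ of $4N+4$ hyperplanes in $\Cbb^4$ such that
\[
\log\rho_{\cW_N}=-\sum_{m\ge4}\frac{w_m}{m}\,N^mt^m.
\]
\end{lemma}

We first derive the claim from the lemmas. Let $\beta\in1+t^4\Zbb[[t]]$. By Lemma~\ref{positive}, solving one degree at a time gives unique integers $k_4,\dots,k_n$ with
\[
\beta\equiv\prod_{m=4}^n\rho_{\cP_m}^{\,k_m}\pmod{t^{n+1}}.
\]
Write $\log\beta=\sum_m\beta_mt^m$. The $\beta_m$ are obtained from the $k_m$ by a unitriangular matrix that does not depend on $\beta$. Inverting it, we find rational numbers $e_{mj}$, independent of $\beta$, such that
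\[
k_m=\beta_m+\sum_{4\le j<m}e_{mj}\beta_j.
\]
Now take $\beta=\gamma/\rho_{\cW_N}$. By Lemma~\ref{negative}, $\beta_m$ is the sum of $w_mN^m/m$ and a constant. Hence $k_m$ is a polynomial in $N$ of degree $m$, with positive leading coefficient $w_m/m$. For $N$ large, all of $k_4,\dots,k_n$ are positive, and we may form
\[
\cB=\cW_N\times\cP_4^{\times k_4}\times\dots\times\cP_n^{\times k_n}.
\]
Then $\rho_\cB\equiv\gamma\pmod{t^{n+1}}$. The factor $\cW_N$ is not free, since $\rho_{\cW_N}\ne1$, so $\cB$ is not free in codimension $4$. This proves Claim~\ref{mainclaim}.\qed

\subsection{}
We turn to Lemma~\ref{positive}. Consider the $m$-dimensional space whose linear forms are spanned by $z$ and the differences $x_i-x_j$, $1\le i,j\le m$. The cone $\cS$ over the Shi arrangement of type $A_{m-1}$ is defined by the forms
\[
z,\qquad x_i-x_j,\qquad x_i-x_j-z\qquad(1\le i<j\le m).
\]
Let $H_1,\dots,H_m\in\cS$ be the hyperplanes defined by
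\[
\alpha_i=x_i-x_{i+1}-z\quad(i<m),\qquad \alpha_m=x_m-x_1.
\]
Since $\sum\alpha_i=-(m-1)z$, these forms are a basis of the space of linear forms. Set
\[
\cP=\cP_m=\cS\smallsetminus\{H_1,\dots,H_m\}.
\]
This arrangement has $1+m(m-1)-m=(m-1)^2$ hyperplanes.

We use the known fact that $\cS\smallsetminus\{H_1,\dots,H_{m-1}\}=\cP\cup\{H_m\}$ is free with exponents $(1,m-1,\dots,m-1)$. It is the type $A$ case of the theorem of Abe and Terao on deleting simple-root hyperplanes from a Shi arrangement \cite{AT}; see also \cite{At}. The substitution
\[
(x_1,\dots,x_m)\mapsto(x_2,\dots,x_m,x_1-z)
\]
preserves $\cS$ and permutes $H_1,\dots,H_m$ cyclically. Hence every $\cP\cup\{H_i\}$ is free with the same exponents.

If $X$ is a nonzero flat of $\cP$, then $X\not\subseteq H_i$ for some $i$. So $\cP_X$ is also a localization of $\cP\cup\{H_i\}$, and it is free. By Lemma~\ref{local}, $\rho_\cP=1+\delta t^m+O(t^{m+1})$ for some $\delta$. As $s_\cP$ has degree less than $m$, the number $\delta$ is the coefficient of $t^m$ in $c_\cP$.

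To compute it we compare $\cP$ with $\cP\cup\{H_m\}$. The argument is an instance of Terao's addition-deletion technique; compare \cite{Ab}. Consider the map
\[
\varphi\colon D(\cP)\to S/(\alpha_m),\qquad\theta\mapsto\theta(\alpha_m),
\]
whose kernel is $D(\cP\cup\{H_m\})$.

\begin{claim}
The image of $\varphi$ is generated by $b=z\prod_{j=2}^{m-1}(x_1-x_j)$.
\end{claim}

\begin{proof}
Let $\theta\in D(\cP)$. For $1<j<m$, both $x_1-x_j$ and $x_j-x_m$ define hyperplanes of $\cP$. Therefore
\[
\theta(\alpha_m)\in(x_1-x_j,\,x_j-x_m)=(x_1-x_j,\,\alpha_m).
\]
In the same way, $z$ and $x_1-x_m-z$ give $\theta(\alpha_m)\in(z,\alpha_m)$. The factors of $b$ are pairwise nonproportional modulo $\alpha_m$, so $b$ divides $\varphi(\theta)$.

Choose a basis of $D(\cP\cup\{H_1\})$ consisting of the Euler derivation and of derivations with coefficients of degree $m-1$. If all its members were tangent to $H_m$, then $\alpha_m$ would divide their determinant. This is impossible, since by Saito's criterion the determinant is an equation of $\cP\cup\{H_1\}$. So $\varphi(\theta)\ne0$ for some $\theta$ with coefficients of degree $m-1=\deg b$, and $\varphi(\theta)$ is a nonzero scalar multiple of $b$.
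\end{proof}

The kernel and the image of $\varphi$ now give
\[
K_\cP=1+(m-1)q^{m-2}+q^{m-2}(1-q)=1+mq^{m-2}-q^{m-1}.
\]
With $y=1-(m-1)t$, it follows that
\[
c_\cP=\frac{(1-(m-2)t)^m}{1-(m-1)t}=\frac{(y+t)^m-t^m}{y}+\frac{t^m}{y}.
\]
The first summand is a polynomial in $t$ of degree less than $m$. Thus $\delta=1$, and Lemma~\ref{positive} is proved.\qed

\subsection{}
Finally we prove Lemma~\ref{negative}. Put
\[
f_1=x_1^N-x_2^N,\quad f_2=x_2^N-x_3^N,\quad f_3=x_3^N-x_4^N,\quad f_4=x_4^N+x_1^N,
\]
and let $\cW=\cW_N$ be defined by $x_1x_2x_3x_4\,f_1f_2f_3f_4$. This is the preimage of $\cW_1$ under the $N$-th power map. Such covers were also used to rescale the degrees of logarithmic derivations in \cite{AAS}.

A derivation tangent to the coordinate hyperplanes has the form $\theta=\sum g_ix_i\,\partial/\partial x_i$. Reading indices modulo $4$, we have
\[
\theta(x_i-\zeta x_{i+1})\equiv(g_i-g_{i+1})x_i\pmod{x_i-\zeta x_{i+1}}.
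\]
So $\theta\in D(\cW)$ if and only if $f_i$ divides $g_i-g_{i+1}$ for each $i$. Sending $\theta$ to the four quotients $(g_i-g_{i+1})/f_i$ yields an exact sequence
\[
0\to S\to D(\cW)\to S(-N)^4\to S\to S/(f_1,\dots,f_4)\to0.
\]
Because of the sign in $f_4$, the ideal $(f_1,\dots,f_4)$ equals $(x_1^N,\dots,x_4^N)$. Hence
\[
K_\cW=4q^N+(1-q^N)^4=1+6q^{2N}-4q^{3N}+q^{4N},
\]
and therefore
\[
c_\cW=\frac{(1-2Nt)^6(1-4Nt)}{(1-3Nt)^4}.
\]

The characteristic polynomial expresses the class of the complement in the Grothendieck ring of varieties, as a polynomial in the class of the affine line. In the torus $(\Cbb^*)^4$, any $k\le3$ of the equations $f_i=0$ define $N^k$ disjoint translates of a subtorus of dimension $4-k$. All four together have no solution there. By inclusion-exclusion,
\[
\chi_\cW(y)=\sum_{k=0}^3\binom4k(-N)^k(y-1)^{4-k}=(y-1-N)^4-N^4.
\]
Thus, with $\mathrm{i}=\sqrt{-1}$,
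\begin{align*}
s_\cW&=(1-Nt)^4-(Nt)^4\\
&=(1-2Nt)\,(1-(1+\mathrm{i})Nt)\,(1-(1-\mathrm{i})Nt).
\end{align*}
Taking logarithms, we get $\log\rho_\cW=-\sum_{m\ge1}w_mN^mt^m/m$, where
\[
w_m=4^m-4\cdot3^m+5\cdot2^m-(1+\mathrm{i})^m-(1-\mathrm{i})^m.
\]
Direct evaluation gives $w_1=w_2=w_3=0$ and $w_4=20$. For $m\ge5$ we have $4^m>4\cdot3^m$ and $5\cdot2^m>2\cdot2^{m/2}$, so $w_m>0$. This proves Lemma~\ref{negative}, and with it Theorem~\ref{main} and Theorem~\ref{second}(1).\qed

\section{Further remarks and examples}\label{further}

\subsection{An example}
The arrangement $\cW_1$ has $8$ hyperplanes, and $\rho_{\cW_1}=1-5t^4+O(t^5)$. The arrangement $\cP_4$ has $9$ hyperplanes, and $\rho_{\cP_4}=1+t^4+O(t^5)$. A general $\Pbb^4$ cuts $\cW_1\times\cP_4^{\times5}$ in an arrangement of $53$ hyperplanes, whose defect is
\[
(1-5h^4)(1+h^4)^5=1.
\]
It satisfies \eqref{star}, although it has six nonfree points, one for each factor. Their contributions cancel. By Lemma~\ref{three}, no such cancellation can occur in $\Pbb^3$.

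\subsection{Dependence on moduli}
Ziegler showed that the Hilbert series of $D(\cA)$ can vary while the intersection lattice stays fixed \cite{Zi}. For Theorem~\ref{second}(2) we need this to happen among arrangements that are free in codimension $3$.

Let $\alpha=x_1+x_2+x_3+x_4$. Let $T$ be the set of pairs $(u,v)$ of points of the hyperplane $\alpha=0$ in $\Cbb^4$ such that
\begin{itemize}
\item $0,u_i,v_i$ are distinct for each $i$;
\item the only zeros of $\alpha$ in the grid $\prod_i\{0,u_i,v_i\}$ are $0$, $u$ and $v$.
\end{itemize}
Then $T$ is Zariski open in a vector space. It contains $(u,2u)$ for general $u$. Indeed, for $\epsilon\in\{0,1,2\}^4$, the form $\sum\epsilon_ix_i$ vanishes identically on $\alpha=0$ only when all $\epsilon_i$ are equal. Call $\tau=(u,v)\in T$ \emph{special} if $0,u,v$ are collinear. The special parameters form a nonempty proper closed subset of $T$.

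For $\tau\in T$ put $F_i=x_i(x_i-u_iz)(x_i-v_iz)$, and let $\cG_\tau$ be the arrangement in $\Cbb^5$ defined by $z\,\alpha\,F_1F_2F_3F_4$.

\begin{lemma}\label{family}
The arrangements $\cG_\tau$ have the same intersection lattice and are free in codimension $3$. The series $\rho_{\cG_\tau}$ takes one value $\rho'$ at the special parameters and one value $\rho''$ at the others, and
\[
\rho'/\rho''=1+24t^5+O(t^6).
\]
\end{lemma}

\begin{proof}
In the chart $z=1$ the hyperplanes fall into five parallel classes, with directions $x_1,\dots,x_4,\alpha$. Any four of these directions are independent. Suppose a set of hyperplanes contains $z=0$ or two members of one class. Then its rank is $1+\min(4,k)$, where $k$ is the number of classes it meets. Every other set is independent, except for the three sets of five hyperplanes through $0$, $u$ and $v$, which have rank $4$. So the lattice is constant.

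Let $X$ be a flat of codimension at most $3$. If $z$ does not vanish on $X$, the hyperplanes containing $X$ are independent, and the localization is free. If $z$ vanishes on $X$, at most two classes are involved. The localization then has an equation $z\,G_1(y_1,z)\,G_2(y_2,z)$ in suitable coordinates. It is free by Saito's criterion, applied to the Euler derivation and the $G_j\,\partial/\partial y_j$.

By the same criterion, the arrangement defined by $zF_1F_2F_3F_4$ is free, with basis the Euler derivation and the $F_i\,\partial/\partial x_i$. Let $R=S/(\alpha)$, a polynomial ring in four variables, and let $I=(F_1,\dots,F_4)R$. The map $\theta\mapsto\theta(\alpha)$ gives an exact sequence
\[
0\to D(\cG_\tau)\to S\oplus S(-2)^4\to R(1)\to(R/I)(1)\to0.
\]
The ideal $I$ defines the reduced scheme $Z=\{0,u,v\}$ in $\Pbb^3$, so it has height $3$. Let $H_j$ denote the Koszul homology of $F_1,\dots,F_4$ over $R$. By \cite[Theorem~1.6.16]{BH}, $H_j=0$ for $j\ge2$ and $H_1\cong\Ext^3_R(R/I,R)(-12)$. In particular,
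\[
\Hilb(R/I,q)=\frac{(1-q^3)^4}{(1-q)^4}+\Hilb(H_1,q).
\]
Let $I_Z$ be the homogeneous ideal of $Z$. Since $I_Z/I$ has finite length, we may replace $I$ by $I_Z$ in this $\Ext^3$. Local duality then gives
\[
\dim(H_1)_j=3-\dim(R/I_Z)_{8-j}.
\]
The Hilbert function of three points does not depend on their position, except in degree $1$. There it equals $2$ if the points are collinear and $3$ otherwise. So at the special parameters $\Hilb(R/I,q)$ increases by $q^7$, and $K_{\cG_\tau}$ increases by $q^6(1-q)^5$. The polynomial $s_{\cG_\tau}$ depends only on the lattice. The last assertion now follows from \eqref{diff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}(2)]
By Lemma~\ref{three}, $\rho''\in1+t^4\Zbb[[t]]$. Claim~\ref{mainclaim} provides $\cB$ with $\rho''\rho_\cB\equiv1\pmod{t^{n+1}}$. Fix a special parameter $\tau_0$. After adding an empty factor if necessary, choose a $\Pbb^n$ transversal to all projective flats of $\cG_{\tau_0}\times\cB$. It remains transversal for $\tau$ in a Zariski open neighborhood $T^\circ$ of $\tau_0$ in $T$. This neighborhood is nonsingular and connected, and it contains nonspecial parameters.

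For $\tau\in T^\circ$, let $A_\tau$ be the induced arrangement in $\Pbb^n$. The rank of a set of its hyperplanes is the minimum of $n+1$ and the rank of the corresponding set in $\cG_\tau\times\cB$. Hence the lattice of $A_\tau$ is constant. By Lemmas~\ref{section} and~\ref{family},
\[
\rho(A_\tau)=\begin{cases}1+24h^5+\cdots&\text{if $\tau$ is special,}\\ 1&\text{otherwise.}\end{cases}
\]
The two values differ because $n\ge5$.
\end{proof}

By Randell's isotopy theorem \cite{Ra}, the complements of the $A_\tau$ are diffeomorphic. So even the lattice and the diffeomorphism type of the complement together do not decide whether \eqref{star} holds.

\subsection{Isolated singularities}
On a surface, \eqref{star} forces the singularities of $D$ to be quasi-homogeneous \cite{Li1}. From dimension $4$ on, it places no condition on the individual isolated singular points.

\begin{claim}
Let $n\ge4$, and let $D\subseteq\Pbb^n$ be a hypersurface with finitely many singular points. There is a hyperplane arrangement $B$, avoiding these points, such that $D\cup B$ satisfies \eqref{star}.
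\end{claim}

\begin{proof}
Write $\Pbb=\Pbb^n$. Both $c(\Der_\Pbb(D))$ and $\csm(\one_{\Pbb\smallsetminus D})$ differ from $c(T\Pbb)/(1+D)$ by multiples of $h^n$. For the first class this follows from \eqref{basic}. For the second, it holds because the Milnor class is supported on the singular locus \cite{PP}. Thus $\rho(D)=1+kh^n$ for some integer $k$.

By Theorem~\ref{main} we may choose $B$ with $\rho(B)=1-kh^n$. Replace $B$ by a general translate, so that it avoids the singular points of $D$ and its flats are transversal to $D$. The sequence
\[
0\to\Der_\Pbb(D\cup B)\to\Der_\Pbb(D)\oplus\Der_\Pbb(B)\to\Der_\Pbb\to0
\]
is exact. Only surjectivity at a point $p\in D\cap B$ needs checking. The values at $p$ of the two summands span, respectively, $T_pD$ and the tangent space of the smallest flat through $p$. Together these span $T_p\Pbb$, and Nakayama's lemma applies. Therefore
\[
c(\Der_\Pbb(D\cup B))=\frac{c(\Der_\Pbb(D))\,c(\Der_\Pbb(B))}{c(T\Pbb)}.
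\]

If $X\subseteq\Pbb$ is a flat of $B$ of codimension $r\ge1$, then $X\cap D$ is nonsingular. Since $h^{n+1}=0$,
\[
\csm(\one_{X\smallsetminus D})
=\Bigl(\frac h{1+h}\Bigr)^r\frac{c(T\Pbb)}{1+D}
=\Bigl(\frac h{1+h}\Bigr)^r\csm(\one_{\Pbb\smallsetminus D}).
\]
The two outer terms are also equal for $X=\Pbb$. Summing over all flats with coefficients $\mu(X)$ gives
\[
\csm(\one_{\Pbb\smallsetminus(D\cup B)})
=\frac{\csm(\one_{\Pbb\smallsetminus D})\,\csm(\one_{\Pbb\smallsetminus B})}{c(T\Pbb)}.
\]
Hence $\rho(D\cup B)=\rho(D)\rho(B)=1$.
\end{proof}

By finite determinacy and Bertini's theorem, every isolated hypersurface singularity in $n$ variables occurs on such a $D$. For $n\ge4$ it therefore occurs on a divisor satisfying \eqref{star}, whether or not it is quasi-homogeneous.

\end{document}
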